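\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cald}{\mathcal D}
\newcommand{\calm}{\mathcal M}
\newcommand{\frm}{\mathfrak M}
\newcommand{\frs}{\mathfrak s}
\newcommand{\dbar}{\bar\partial}
\newcommand{\symp}{\operatorname{Symp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Seidel's theorem via a single reducible monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parity argument shows that the squared Dehn twist of a quartic surface
is symplectically non-trivial. The only property of the twist that it uses
is the Picard--Lefschetz formula.
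\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\cp^3$ be a smooth quartic with its Fubini--Study form $\omega$.
A small loop in the space of quartics, linking the discriminant once at a
surface with one node, has a monodromy $[\tau]\in\pi_0\symp(X,\omega)$, called
the generalized Dehn twist. The square of $\tau$ is smoothly isotopic to the
identity. The subject of this note is the following case of a theorem of
Seidel \cite{Sei-L}, which is also the main result of \cite{Sm-1}.

\begin{theorem}[Seidel]\label{t:quartic}
The class $[\tau]^2\in\pi_0\symp(X,\omega)$ is not the identity.
\end{theorem}

According to Picard and Lefschetz, $\tau$ acts on $H^2(X;\zz)$ by
\begin{equation}\label{eq:PL}
\tau^*x=x+(x\cdot\delta)\,\delta,\qquad
\text{where $\delta\in H^2(X;\zz)$ and $\delta^2=-2$.}
\end{equation}
Since a quartic is a K3 surface, Theorem~\ref{t:quartic} is a special case of:

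\begin{theorem}\label{t:main}
Let $(X,\omega)$ be a closed simply-connected symplectic $4$-manifold with
$c_1(X)=0$ and intersection form of signature $(3,19)$. If $\tau$ is any
symplectomorphism satisfying \eqref{eq:PL}, then $[\tau]^2\neq1$ in
$\pi_0\symp(X,\omega)$.
\end{theorem}

\begin{remark}
If monopoles are counted with signs, the same argument shows that $[\tau]$
has infinite order. This is done in \S\,\ref{s:order}, which is not needed
for the theorems above.
\end{remark}

Here is the argument. From an isotopy between $\tau$ and $\tau^{-1}$ we write
down a family of Seiberg--Witten equations on $X$, parametrized by a solid
cylinder. It has exactly one reducible solution and no solutions over the
two lids. Over the side of the cylinder, the solutions are paired off by the
antipodal map. The moduli space is then a compact $1$-manifold with an odd
number of boundary points, which is impossible.

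The earlier proofs are of two kinds. Seidel's original one \cite{Sei-L}
computes the Floer cohomology of $\tau$ as a module over quantum cohomology.
Infinite order was obtained from graded Lagrangian Floer theory in
\cite{Sei-G}, for K3 surfaces containing two disjoint Lagrangian spheres, and
from Floer theory for commuting symplectomorphisms in \cite{Ton}. The
gauge-theoretic proofs evaluate a family Seiberg--Witten invariant. Smirnov
\cite{Sm-1} does so using Atiyah's simultaneous resolution, the
Kodaira--Spencer stability theorem, and Kronheimer's computation \cite{K} of
the monopoles on the resolved family; see also \cite{Sm-2}.
Mu\~noz-Ech\'aniz \cite{ME} adds gluing theorems and treats every Lagrangian
sphere in a symplectic K3 surface. The proof below needs none of these
results. It defines no invariant, and it uses neither a local model for
$\tau$ nor the smooth triviality of $\tau^2$. Its analytic input is
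compactness, transversality, and an estimate of Taubes \cite{Tau}, whose
short proof is included. Like \cite{Sm-1}, and unlike \cite{Sei-L}, it does
not reach complete intersections other than K3 surfaces.

Several ingredients are borrowed. The choice of spin$^{\cc}$ structure and
the use of Taubes' estimate in families are Kronheimer's \cite{K}. Playing
that estimate against charge conjugation is the idea of \cite{Sm-1}, the work
closest to this one. Lemma~\ref{l:ends} is the simplest case of the
wall-crossing formula \cite{KM,LL}, which was applied to families of K3
surfaces in \cite{LL,Bar}. Composing a diffeomorphism with charge conjugation
appears already in \cite{Rub}. Lin and Sha \cite{LS} use conjugation modulo
$2$, together with a gluing formula, to study smooth bundles over
$\mathbb{RP}^2$ whose monodromy is a Dehn twist. What is added here is the
symmetric family \eqref{eq:family}, which makes the computation of an
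invariant unnecessary.

\section{The Seiberg--Witten equations}\label{s:sw}
From now on, $X$, $\omega$, $\tau$ and $\delta$ are as in
Theorem~\ref{t:main}. Since $\tau^*\omega=\omega$, formula \eqref{eq:PL} gives
$\delta\cdot[\omega]=0$. As $X$ is simply-connected, a spin$^{\cc}$ structure
is determined by its Chern class. Let $\frs$ be the one with
$c_1(\frs)=2\delta$. For a metric $g$ and a $g$-self-dual form $\eta$, a
\emph{monopole} is a solution of
\begin{equation}\label{eq:sw}
\cald_A\varphi=0,\qquad F_A^+=\sigma(\varphi)+i\eta .
\end{equation}
Here $A$ is a connection on the determinant line, $\varphi$ is a positive
spinor, and $\sigma$ is the usual quadratic map. A monopole is
\emph{reducible} if $\varphi=0$. Write $\calm(g,\eta)$ for the space of
monopoles modulo gauge. We use four textbook facts; see \cite{Mor,Nic}.
\begin{enumerate}
\item[(a)] The complex index of $\cald_A$ is $(4\delta^2+16)/8=1$. So the
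expected dimension of $\calm(g,\eta)$ is $2-1-b^+=-2$.
\item[(b)] The union of the spaces $\calm(g,\eta)$ over a compact smooth
family of pairs $(g,\eta)$ is compact.
\item[(c)] At an irreducible monopole, the linearization of \eqref{eq:sw}
with respect to $(A,\varphi,\eta)$ is onto.
\item[(d)] Charge conjugation identifies $\calm(g,-\eta)$ with the moduli
space at $(g,\eta)$ of the conjugate structure $\bar\frs$, for which
$c_1(\bar\frs)=-2\delta$.
\end{enumerate}
If a symplectomorphism $f$ satisfies $f^*\delta=-\delta$, then
$f^*\frs\cong\bar\frs$. Pulling back and applying (d), we get
\begin{equation}\label{eq:conj}
\calm(g,\eta)\cong\calm(f^*g,-f^*\eta).
\end{equation}

Next we locate the reducibles. The space $\delta^\perp\subset H^2(X;\rr)$ has
signature $(3,18)$ and contains $[\omega]$. Fix a positive-definite
$3$-plane $V$ with
\[
[\omega]\in V\subset\delta^\perp,\qquad\text{and write}\qquad
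V=\cc\oplus\rr[\omega].
\]
Note that $\tau^*$ is the identity on $V$. For a $2$-form or a cohomology
class $x$, let $\langle x\rangle_g$ be its self-dual harmonic part. A class
with $\langle x\rangle_g=0$ has $x^2\le0$, so $v\mapsto\langle v\rangle_g$ is
an isomorphism from $V$ to the space of self-dual harmonic forms. Define
$w(g,\eta)\in V$ by
\[
\langle w(g,\eta)\rangle_g=\langle\eta\rangle_g+4\pi\langle\delta\rangle_g .
\]
The right-hand side equals $\langle\eta+iF_A^+\rangle_g$ for every $A$. By
Hodge theory, a reducible exists if and only if $w(g,\eta)=0$, and it is then
unique up to gauge.

Finally, let $J$ be an $\omega$-compatible almost-complex structure. It
determines a metric $g_J$ and the Chern connection $A_J$ on the anticanonical
bundle. It also determines a bundle map $N_J\colon T^*_{\cc}X\to\Lambda^{0,2}$,
essentially the Nijenhuis tensor, such that
\[
\dbar_a^2\alpha=F_a^{0,2}\alpha+N_J\nabla_a\alpha
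\]
for every section $\alpha$ of a line bundle with unitary connection $a$. For
$r>0$, put
\[
\theta_J=-iF_{A_J}^+-r\omega .
\]

\begin{lemma}[Taubes, \cite{Tau}]\label{l:taubes}
If $r>\sup|N_J|^2$, then $\calm(g_J,\theta_J)$ and $\calm(g_J,-\theta_J)$ are
empty.
\end{lemma}

\begin{proof}
By (d), it is enough to exclude monopoles at $(g_J,\theta_J)$ for $\frs$ and
for $\bar\frs$. In either case the positive spinor bundle is
$E\oplus(\Lambda^{0,2}\otimes E)$, where $c_1(E)=\pm\delta$. With $A=A_J+2a$
and $\varphi=2(\alpha,\beta)$, the equations take the familiar form
\[
\dbar_a\alpha=-\dbar_a^*\beta,\qquad F_a^{0,2}=\bar\alpha\beta,\qquad
i\Lambda F_a=r-|\alpha|^2+|\beta|^2 .
\]
The Weitzenb\"ock formula, the first two equations, and the condition
$\delta\cdot[\omega]=0$ give, respectively,
\begin{gather*}
\|\nabla_a\alpha\|^2=2\|\dbar_a\alpha\|^2+\int i\Lambda F_a\,|\alpha|^2,\\
\|\dbar_a\alpha\|^2=-\int|\alpha|^2|\beta|^2
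-\operatorname{Re}\int\langle N_J\nabla_a\alpha,\beta\rangle,
\qquad \int i\Lambda F_a=0 .
\end{gather*}
Substituting the third equation into these identities, we find
\[
\int\Big(|\nabla_a\alpha|^2+|\alpha|^2|\beta|^2+(r-|\alpha|^2)^2
+r|\beta|^2\Big)
=-2\operatorname{Re}\int\langle N_J\nabla_a\alpha,\beta\rangle .
\]
The right-hand side is at most
$\|\nabla_a\alpha\|^2+\sup|N_J|^2\,\|\beta\|^2$. Hence $|\alpha|^2\equiv r$.
So $E$ is trivial, contrary to $\delta\ne0$.
\end{proof}

\section{Families over a cylinder}\label{s:cyl}
Let $\Delta\subset\cc$ be the closed unit disk, and set
\[
P=\Delta\times[-1,1],\qquad S=\partial\Delta\times[-1,1].
\]
We call $S$ the side of $P$, and $\Delta\times\{\pm1\}$ its lids. Consider a
smooth family $\{(g_p,\eta_p)\}_{p\in P}$. Write $w(p)=w(g_p,\eta_p)$, and let
$\frm_P$ and $\frm_S$ be the unions of the spaces $\calm(g_p,\eta_p)$ over $P$
and over $S$. The family is \emph{regular over $S$} if, at each point of
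$\frm_S$, the linearization of \eqref{eq:sw} with respect to $A$, $\varphi$
and $p\in S$ is onto.

\begin{lemma}\label{l:ends}
Suppose that there are no monopoles over the lids, that the family is regular
over $S$, and that $w\colon P\to V$ has $k$ zeros, all interior and
non-degenerate. Then $\frm_S$ is finite and $\#\frm_S\equiv k\pmod 2$.
\end{lemma}

\begin{proof}
Let $w(p_0)=0$, and let $(A,0)$ be the reducible over $p_0$. We first arrange
that $\cald_A$ is onto. If it is not, then by (a) there are non-zero spinors
$\psi\in\ker\cald_A$ and $\psi'\in\ker\cald_A^*$. By unique continuation they
are both non-zero at some point, so $\int\langle b\cdot\psi,\psi'\rangle\ne0$
for some imaginary $1$-form $b$. Adding a small multiple of $b$ to $A$ makes
the cokernel smaller. Repeating this, we find $b$ such that $\cald_{A+b}$ is
onto. Now subtract $i\chi(p)\,d^+b$ from $\eta_p$, where $\chi$ is a bump
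function supported near $p_0$ with $\chi(p_0)=1$. This leaves $w$ unchanged
and moves the reducible to $(A+b,0)$.

So assume $\cald_A$ is onto. Write connections as $A+a$ with $d^*a=0$ for the
metric $g_{p_0}$. This fixes the gauge up to the circle of constant gauge
transformations. The linearization of \eqref{eq:sw} at $(p_0,A,0)$ is
\[
(\dot p,\dot a,\dot\varphi)\mapsto
(\cald_A\dot\varphi,\ d^+\dot a+L\dot p),
\]
where $L$ is the derivative of $p\mapsto F_A^+-i\eta_p$ at $p_0$. The form
$F_A^+-i\eta_p$ vanishes at $p_0$, so the harmonic part of $L\dot p$ is
$-i\langle dw(\dot p)\rangle_{g_{p_0}}$. Now $dw$ is invertible, and $d^+$
maps the coclosed $1$-forms isomorphically onto the self-dual forms with no
harmonic part. Therefore the linearization is onto, with kernel
$\ker\cald_A\cong\cc$. By the implicit function theorem, the nearby solutions
form a disk which the circle rotates about its center. Thus, near each
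reducible, $\frm_P$ is a half-open interval ending at that reducible.

The points of $\frm_P$ at which the linearization is not onto now form a
compact set of irreducibles over the interior of $P$. By (c) and the
Sard--Smale theorem, they are removed by a small perturbation of $\eta$
supported in the interior. The conditions arranged above are open, so they
persist. By (a) and (b), $\frm_P$ is then a compact $1$-manifold. Its boundary
consists of $\frm_S$ and the $k$ reducibles, and has an even number of points.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
Assume that $[\tau]^2=1$. Along the upper half of $\partial\Delta$, choose a
smooth path of symplectomorphisms $f_z$ from $f_1=\tau$ to
$f_{-1}=\tau^{-1}$. Choose also a smooth path of compatible almost-complex
structures $J_z$ with $J_{-1}=\tau^*J_1$. Take both paths constant near their
ends, and continue them along the lower half by the rules
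\begin{equation}\label{eq:loops}
f_{-z}=f_z^{-1},\qquad J_{-z}=f_z^*J_z .
\end{equation}
We obtain smooth loops, and \eqref{eq:loops} holds for all
$z\in\partial\Delta$. Each $f_z$ is isotopic to $\tau$, so it negates $\delta$
and fixes $V$ pointwise. The space of compatible almost-complex structures is
contractible, so $J_z$ extends smoothly over $\Delta$. Put $g_z=g_{J_z}$ and
$\theta_z=\theta_{J_z}$. Regarding $z\in\Delta$ as a vector in $\cc\subset V$,
define a family over $P$ by
\begin{equation}\label{eq:family}
g_{z,s}=g_z,\qquad
\eta_{z,s}=s\,\theta_z+r(1-s^2)\langle z\rangle_{g_z}.
\end{equation}
For large $r$, it has three properties.

\smallskip
(i) \emph{There are no monopoles over the lids.} Indeed,
$\eta_{z,\pm1}=\pm\theta_z$, and $|N_{J_z}|$ is bounded independently of
$z\in\Delta$. So Lemma~\ref{l:taubes} applies.

\smallskip
(ii) \emph{The map $w$ has exactly one zero, which is interior and
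non-degenerate.} As $\omega$ is self-dual and harmonic for every $g_z$, we have
\[
w(z,s)=r\big((1-s^2)z-s[\omega]\big)+w_0(z,s),
\]
where $w_0$ is smooth and independent of $r$. The map
$(1-s^2)z-s[\omega]$ vanishes only at $(0,0)$, where its derivative is
invertible, and $w/r$ converges to it in $C^1$ as $r\to\infty$.

\smallskip
(iii) \emph{Over $S$, the family satisfies}
\begin{equation}\label{eq:sym}
g_{-z}=f_z^*g_z,\qquad \eta_{-z,-s}=-f_z^*\eta_{z,s}.
\end{equation}
Indeed, \eqref{eq:loops} gives $f_z^*g_z=g_{-z}$ and
$f_z^*\theta_z=\theta_{-z}$. Since $f_z^*$ fixes $V$, we also have
$f_z^*\langle z\rangle_{g_z}=\langle z\rangle_{g_{-z}}
=-\langle-z\rangle_{g_{-z}}$.

\smallskip
Fix such an $r$. We can make the family regular over $S$ without losing these
properties, because the involution $(z,s)\mapsto(-z,-s)$ of $S$ has no fixed
points. Namely, any perturbation of $\eta$ supported in a small disk of $S$
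can be copied to the opposite disk by \eqref{eq:sym}, and the result obeys
\eqref{eq:sym} since $f_{-z}=f_z^{-1}$. Such perturbations realize every
variation of $\eta_p$ at any given $p\in S$ outside the lids. All monopoles
over $S$ are irreducible by (ii). So, by (b), (c) and the Sard--Smale theorem,
there is an arbitrarily small perturbation that obeys \eqref{eq:sym}, vanishes
near the lids, and makes the family regular over $S$. Extend it to $P$ with a
cut-off function. If it is small enough, (i)--(iii) still hold.

By (i), (ii) and Lemma~\ref{l:ends}, the number of points of $\frm_S$ is odd.
By (iii) and \eqref{eq:conj}, there are as many of them over $(z,s)$ as over
$(-z,-s)$, so their number is even. Hence $[\tau]^2\neq1$. \qed

\section{Infinite order}\label{s:order}

\begin{theorem}\label{t:order}
In the situation of Theorem~\ref{t:main}, the class $[\tau]$ has infinite
order.
\end{theorem}

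\begin{proof}
Assume that $[\tau]^{2k}=1$ with $k\geq1$, and put $\zeta=e^{\pi i/k}$. For
$t\in\rr$, choose smooth paths $h_t$ of symplectomorphisms and $J'_t$ of
compatible almost-complex structures such that
\[
h_0=\id,\qquad h_{t+2k}=\tau^{-2k}h_t,\qquad J'_{t+1}=\tau^*J'_t .
\]
Then $h_t^{-1}\tau h_{t+1}$ and $h_t^*J'_t$ depend only on $z=e^{\pi it/k}$.
Call them $f_z$ and $J_z$. Each $f_z$ is isotopic to $\tau$, and in place of
\eqref{eq:loops} we have
\[
f_zf_{\zeta z}\cdots f_{\zeta^{2k-1}z}=\id,\qquad J_{\zeta z}=f_z^*J_z .
\]
Let $u\colon\Delta\to\cc$ be a smooth map that equals $z^k$ on
$\partial\Delta$ and has $k$ zeros, all with positive Jacobian. Repeat the
construction of \S\,\ref{s:proof} with $\langle u(z)\rangle_{g_z}$ instead of
$\langle z\rangle_{g_z}$ in \eqref{eq:family}. Property (i) is unchanged. In
(ii), $w$ now has $k$ non-degenerate zeros, whose Jacobians have the same
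sign. Since $u(\zeta z)=-u(z)$ on $\partial\Delta$, property (iii) becomes
\[
g_{\zeta z}=f_z^*g_z,\qquad \eta_{\zeta z,-s}=-f_z^*\eta_{z,s}.
\]
The map $\iota(z,s)=(\zeta z,-s)$ generates a free action of $\zz/2k$ on $S$.
So, as before, we can make the family regular over $S$ and keep this symmetry.

Orientations of $P$ and $V$, together with the complex orientation of the
Dirac index, orient the moduli spaces in the standard way \cite{Mor,LL}. The
disk of solutions through a reducible, found in the proof of
Lemma~\ref{l:ends}, then carries the complex orientation of $\ker\cald_A$
times the sign of $\det dw$, up to a universal sign. Hence all $k$ reducibles
enter $\partial\frm_P$ with the same sign, and the signed count of $\frm_S$ is
$\pm k$.

On the other hand, let $n_p$ be the signed count of monopoles over $p\in S$.
By \eqref{eq:conj}, $n_{\iota p}\equiv n_p\pmod2$. The rotation $\iota^2$
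preserves the orientation of $S$. It is covered by pull-back under
$f_zf_{\zeta z}$, which acts trivially on cohomology and so preserves $\frs$
and the orientation of $V$. Hence $n_{\iota^2p}=n_p$. Each orbit of $\iota$
therefore contributes $k(n_p+n_{\iota p})$, a multiple of $2k$. These
contributions cannot add up to $\pm k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
D.~Baraglia.
\newblock Non-trivial smooth families of K3 surfaces.
\newblock arXiv:2102.06354, 2021.

\bibitem{K}
P.~Kronheimer.
\newblock Some non-trivial families of symplectic structures.
\newblock Preprint, 1997.

\bibitem{KM}
P.~Kronheimer and T.~Mrowka.
\newblock The genus of embedded surfaces in the projective plane.
\newblock {\em Math. Res. Lett.}, 1:797--808, 1994.

\bibitem{LL}
T.-J.~Li and A.-K.~Liu.
\newblock Family Seiberg--Witten invariants and wall crossing formulas.
\newblock {\em Comm. Anal. Geom.}, 9(4):777--823, 2001.

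\bibitem{LS}
Y.~Lin and Y.~Sha.
\newblock On the homotopy coherent Nielsen realization problem for K3-type
4-manifolds.
\newblock arXiv:2606.24482, 2026.

\bibitem{Mor}
J.~Morgan.
\newblock {\em The Seiberg--Witten Equations and Applications to the Topology
of Smooth Four-Manifolds}.
\newblock Princeton University Press, 1996.

\bibitem{ME}
J.~Mu\~noz-Ech\'aniz.
\newblock Configurations of Lagrangian spheres in K3 surfaces.
\newblock arXiv:2507.15039, 2025.

\bibitem{Nic}
L.~Nicolaescu.
\newblock {\em Notes on Seiberg--Witten Theory}.
\newblock American Mathematical Society, 2000.

\bibitem{Rub}
D.~Ruberman.
\newblock An obstruction to smooth isotopy in dimension 4.
\newblock {\em Math. Res. Lett.}, 5(6):743--758, 1998.

\bibitem{Sei-G}
P.~Seidel.
\newblock Graded Lagrangian submanifolds.
\newblock {\em Bull. Soc. Math. France}, 128(1):103--149, 2000.

\bibitem{Sei-L}
P.~Seidel.
\newblock Lectures on four-dimensional Dehn twists.
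\newblock In {\em Symplectic 4-Manifolds and Algebraic Surfaces}, pages
231--267. Springer, 2008.

\bibitem{Sm-1}
G.~Smirnov.
\newblock Seidel's theorem via gauge theory.
\newblock arXiv:2010.03361, 2020.

\bibitem{Sm-2}
G.~Smirnov.
\newblock Symplectic mapping class groups of K3 surfaces and Seiberg--Witten
invariants.
\newblock {\em Geom. Funct. Anal.}, 32(2):280--301, 2022.

\bibitem{Tau}
C.~Taubes.
\newblock More constraints on symplectic forms from Seiberg--Witten
invariants.
\newblock {\em Math. Res. Lett.}, 2:9--13, 1995.

\bibitem{Ton}
D.~Tonkonog.
\newblock Commuting symplectomorphisms and Dehn twists in divisors.
\newblock {\em Geom. Topol.}, 19:3345--3403, 2015.

\end{thebibliography}

\end{document}
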